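\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hybrid bounds beyond the Ramanujan barrier]{Hybrid bounds for $L\left(\tfrac12,f_1\otimes f_2\otimes g\right)$ beyond the Ramanujan barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,f_2$ be Hecke eigenforms of weight $k$ and full level, and let $g$ run over Maass newforms of prime level $P$ and bounded eigenvalue. When $f_1=f_2=f$, the central value $L(\frac12,f_1\otimes f_2\otimes g)$ is the product $L(\frac12,\Sym^2f\otimes g)L(\frac12,g)$ that governs quantum unique ergodicity. For every pair $f_1,f_2$ we prove the Lindel\"of hypothesis on average over $g$ and $P\asymp Q$ when $k\leqslant Q^{4/5}$. The spectral gap method stops at $k=Q^{1/2}$, even under the Ramanujan conjecture. For arbitrary $k$ and $Q$ we show that the first moment over $g$ is on average at most $(P+kP^{2/5})(kP)^{\eps}$. The exponent $\frac25$ improves to $\frac15+o(1)$ as $\log P/\log k\to0$. The convexity bound for a single term of this moment is $(kP)^{1+\eps}$.
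\end{abstract}

\maketitle

\section{Introduction}

An $L$-function of analytic conductor $\mathcal C$ is $O(\mathcal C^{1/4+\eps})$ at the central point, and many arithmetic equidistribution problems come down to lowering the exponent $\frac14$. The standard approach is to embed the $L$-function in a family and to prove the Lindel\"of hypothesis on average. The larger the conductor one can handle relative to the size of the family, the stronger the resulting bound.

For quantum unique ergodicity, Watson's formula \cite{Wa} shows that the relevant quantity is
\begin{equation}\label{eq:factor}
L\left(\tfrac12,f\otimes f\otimes g\right)=L\left(\tfrac12,\Sym^2f\otimes g\right)L\left(\tfrac12,g\right),
\end{equation}
where $f$ has large weight $k$ and $g$ is a fixed Maass form. Holowinsky and Soundararajan \cite{HS} proved equidistribution with a logarithmic rate. A polynomial rate amounts to subconvexity for \eqref{eq:factor}. The difficulty is that the conductor of this $L$-function of degree eight drops to $k^4$.

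Building on work of Khan \cite{Kh}, Holowinsky, Munshi and Qi \cite{HMQ} proposed to approach the problem by letting the level $P$ of $g$ grow with $k$. For holomorphic $g$ they proved the Lindel\"of hypothesis on average for $L(\frac12,\Sym^2f\otimes g)$ when $k\leqslant P^{4/13}$, and subconvexity when $P^{13/64+\delta}<k<P^{3/8-\delta}$. Leung \cite{Le} reached larger weights by the delta method. See also \cite{KMS} for the case of two varying levels.

For the full triple product there is a different method, based on periods. It goes back to Bernstein and Reznikov \cite{BR}, Venkatesh \cite{Ve}, and Michel and Venkatesh \cite{MV}. Reciprocity formulae and hybrid bounds in this circle of ideas may be found in \cite{BK,Za,BJN,HMN,Mi,Ye,HY}. At a large prime level $P$, the saving in these arguments comes from the spectral gap of the Hecke operator $T_P$. We work out this mechanism for our family in Proposition \ref{prop:single}. It evaluates the first moment as $P+O(k^{1+\eps}P^{1/2+\theta})$, where $\theta$ is an exponent towards the Ramanujan conjecture. Thus even $\theta=0$ leaves an error $kP^{1/2}$, and gives the Lindel\"of hypothesis on average only for $k\leqslant P^{1/2}$. We call this the Ramanujan barrier.

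In this paper we pass the barrier unconditionally, on average over $P$. We do so for every individual form of weight $k$, and however large $k$ is compared with $P$. The first moment is non-negative at every level, prime or not. Through reciprocity, this gives a one-sided bound for all Hecke moments of a certain positive measure on the spectrum of level one. That bound allows us to replace a sum over primes by a smooth sum over integers, to which the functional equation applies.

Three older ideas enter this argument. These are the majorant principle for Dirichlet polynomials \cite[Chapter 7]{Mo}, the alternation of positivity and duality in Heath-Brown's quadratic large sieve \cite{HB}, and the device of raising a short sum over primes to a high power, as in \cite{DK}. We are not aware of an earlier use of them on the dual side of a reciprocity formula for triple products.

The results fall short of the original problem in two respects. They say nothing new when $P$ is fixed. They also concern the product \eqref{eq:factor}, so they bound its factor of degree six only when $L(\frac12,g)$ is not too small.

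\section{Statement of results}\label{sec:results}

Let $f_1,f_2$ be Hecke cusp forms of even weight $k$ for $\SL(2,\BZ)$, possibly equal. For a prime $P$, let $H^\star(P)$ be the set of Hecke--Maass newforms of weight zero, level $P$ and trivial character. We write $\frac14+t_g^2$ for the Laplace eigenvalue of $g$. The central values $L(\frac12,f_1\otimes f_2\otimes g)$ are non-negative, and for bounded $t_g$ their conductor is $\mathcal C\asymp(kP)^4$. We take $g$ to be a Maass form because for holomorphic $g$ of weight less than $2k$ the root number is $-1$.

For $c\geqslant2$ put
\begin{equation}\label{eq:h}
h_c(t):=\frac{\Gamma(c-\frac12+it)\,\Gamma(c-\frac12-it)}{\Gamma(c)^2}.
\end{equation}
Our first moment is
\[
\FM(P):=\sum_{g\in H^\star(P)}w_g\,L\left(\tfrac12,f_1\otimes f_2\otimes g\right),
\]
with the positive weights
\[
w_g:=\frac{\pi^4}{6}\cdot\frac{(k+1)\,h_k(t_g)\,h_2(t_g)}{L(1,\Sym^2f_1)L(1,\Sym^2f_2)L(1,\Sym^2g)}.
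\]
The factor $h_2(t_g)$ decays exponentially. By Stirling's formula and the upper bounds for symmetric square $L$-functions at $1$ (see \cite{Iw90}), we have $w_g\gg_{T,\eps}(kP)^{-\eps}$ when $|t_g|\leqslant T$.

Let $\theta=\frac7{64}$. The following is what the spectral gap gives at a single level.

\begin{prop}\label{prop:single}
For every prime $P$ and every $\eps>0$,
\[
\FM(P)=P+O_\eps\big(k^{1+\eps}P^{\frac12+\theta}\big).
\]
\end{prop}

Our main result, proved in \S\ref{sec:proof}, is the following.

\begin{thm}\label{thm:main}
Let $r$ be either $1$ or a positive even integer. For all $f_1,f_2$ as above, all $Q\geqslant2$ and all $\eps>0$,
\[
\sum_{Q<P\leqslant2Q}\FM(P)\ll_{r,\eps}(kQ)^{1+\eps}\left(\frac{Q^r}{k}+\min\left\{k^{\frac13},\frac{k^{\frac32}}{Q^r}\right\}\right)^{\frac1r}.
\]
\end{thm}

We now choose $r$. Taking $r=1$ gives the bound $(Q^2+k^{5/2})(kQ)^\eps$. For the other choices write $Q=k^x$. If $x\leqslant\eps$, then Proposition \ref{prop:single} bounds the sum by $k^{1+3\eps}$. So we may assume $x>\eps$, and the values of $r$ below are then bounded in terms of $\eps$.

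If $x\geqslant\frac56$, we take $r=1$ and note that $k^{1/3}\leqslant Q^{2/5}$. If $x<\frac56$, we take a power of two $r\geqslant2$ with $\frac56\leqslant rx\leqslant\frac53$. Then both $Q^r/k$ and $k^{1/3}$ are at most $Q^{2r/5}$.

Alternatively, let $r$ be the least even integer with $Q^r\geqslant k^{5/4}$. Then $k^{3/2}/Q^r\leqslant Q^r/k$ and $k>Q^{4(r-2)/5}$. Since $r\geqslant5/(4x)$, we get
\[
(Q^r/k)^{\frac1r}\leqslant Q^{\frac15+\frac8{5r}}\leqslant Q^{\frac15+2x}.
\]
These choices give the following corollary.

\begin{cor}\label{cor:average}
For all $f_1,f_2$ as above,
\[
\frac1Q\sum_{Q<P\leqslant2Q}\FM(P)\ll_\eps(kQ)^\eps\cdot
\begin{cases}
Q,&\text{if }k\leqslant Q^{\frac45},\\[2pt]
Q+kQ^{\frac25},&\text{for all }k\text{ and }Q,\\[2pt]
kQ^{\frac15+2\delta},&\text{if }Q\leqslant k^{\delta}.
\end{cases}
\]
\end{cor}

The first line is the Lindel\"of hypothesis on average. Dropping all terms but one and applying Chebyshev's inequality, we obtain bounds for individual central values.

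\begin{cor}\label{cor:individual}
Let $\delta,\eps,T>0$, and let $f_1,f_2$ be as above. For all but $O(Q^{1-\delta})$ primes $P\in(Q,2Q]$, every $g\in H^\star(P)$ with $|t_g|\leqslant T$ satisfies
\[
L\left(\tfrac12,f_1\otimes f_2\otimes g\right)\ll_{T,\eps}\Big(P+\min\big\{kP^{\frac25},\,k^{\frac52}P^{-1}\big\}\Big)P^{\delta}(kP)^\eps.
\]
\end{cor}

\begin{rem}
(1) At $k\asymp P^{4/5}$ the bound in Corollary \ref{cor:individual} is $\mathcal C^{5/36+\delta}$. For small $\delta$ this is stronger than the Weyl bound $\mathcal C^{1/6}$. The exceptional set of primes may depend on $f_1$ and $f_2$.

(2) For every prime, Proposition \ref{prop:single} gives the bound $(P+kP^{39/64})(kP)^\eps$. This is subconvex whenever $\log k/\log P$ is bounded away from $0$ and $\infty$. With $\theta=0$ it would at best reach $\mathcal C^{1/6+\eps}$.

(3) When $Q$ is a small power of $k$, the last line of Corollary \ref{cor:average} bounds a sum of about $P$ central values by roughly $P^{-4/5}$ times the convexity bound for one of them.
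\end{rem}

\section{Sketch of the argument in a simplified case}

This section is only a guide to \S\ref{sec:proof}. We ignore the continuous spectrum and factors $(kQ)^\eps$.

There is a natural non-negative moment $\FM(n)$ at every level $n$. Reciprocity takes the form
\[
\FM(n)\approx n+k\sqrt n\,e(n),\qquad e(n)=\int\lambda_\tau(n)\,dm(\tau).
\]
Here $m$ is a positive measure of mass $O(1)$ on the Maass forms $\tau$ of level one with $t_\tau\ll k$. The Ramanujan conjecture gives $|e(n)|\ll1$, which is the barrier. The inequality $\FM(n)\geqslant0$ gives
\[
e(n)\geqslant-\sqrt n/k,
\]
which is far stronger for $n<k^2$, but one-sided. It allows us to remove absolute values:
\[
S(X):=\sum_{n\asymp X}\frac{|e(n)|}{\sqrt n}\ll\frac Xk+\int\bigg|\sum_{n\asymp X}\frac{\lambda_\tau(n)}{\sqrt n}\bigg|\,dm(\tau),
\]
where the inner sum is smooth. The Weyl bound for $L(s,\tau)$ now shows that $S(X)\ll X/k+k^{1/3}$.

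We feed this estimate back into the same inequality. The functional equation replaces the inner sum by one of length $N=k^2/X$. The square of the new sum is a linear combination of the $\lambda_\tau(n)/\sqrt n$ with $n\leqslant N^2$. Since $S$ has absolute values inside, the coefficients of this combination do not matter. By the Cauchy--Schwarz inequality,
\[
S(X)\ll\frac Xk+\left(\frac{N^2}k+k^{\frac13}\right)^{\frac12}\ll\frac Xk+\frac{k^{3/2}}X.
\]
The first term dominates when $X\geqslant k^{5/4}$. This is the case $r=1$ of the theorem.

The functional equation is of no direct use when $Q$ is much smaller than $k$. However, $m$ is positive, so H\"older's inequality lets us raise $\sum_{P\asymp Q}\lambda_\tau(P)/\sqrt P$ to an even power $r$. This leads to $S(Q^r)^{1/r}$. For $Q^r\approx k^{5/4}$ we obtain $Q^{1/5}$, where the Ramanujan conjecture would give $Q^{1/2}$.

\section{Preliminaries}

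\subsection{Automorphic forms}\label{sec:forms}
Let $G=\mathrm{PSL}(2,\BR)$ and $\Gamma=\mathrm{PSL}(2,\BZ)$. All inner products on $\Gamma_0(n)\backslash G$ and on $Y_0(n)=\Gamma_0(n)\backslash\BH$ are taken with respect to the invariant probability measure.

Let $a_n\in G$ be the map $z\mapsto nz$. The double coset $\Gamma a_n\Gamma$ consists of $\psi(n)=[\Gamma:\Gamma_0(n)]$ cosets $\Gamma\gamma$. Let $(\mathcal A_n\phi)(x)$ be the average of $\phi(\gamma x)$ over these cosets. Then $\mathcal A_n$ is a self-adjoint contraction on $L^2(\Gamma\backslash G)$ that commutes with right translations, and
\begin{equation}\label{eq:unfold}
\int_{\Gamma_0(n)\backslash G}\phi_1(x)\overline{\phi_2(a_nx)}\,dx=\langle\phi_1,\mathcal A_n\phi_2\rangle.
\end{equation}
The normalized Hecke operators are given by
\begin{equation}\label{eq:Tn}
\sqrt n\,T_n=\sum_{d^2\mid n}\psi(n/d^2)\,\mathcal A_{n/d^2}.
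\end{equation}
On constants $T_n$ acts by $\sigma(n)/\sqrt n$, where $\sigma(n)$ is the sum of the divisors of $n$.

Let $\Sigma$ be the set consisting of an orthonormal basis of Hecke--Maass cusp forms on $Y_0(1)$ together with the Eisenstein series $E(z,\frac12+it)$, $t\in\BR$. We give $\Sigma$ the Plancherel measure $d\tau$, so that
\[
\langle\phi_1,\phi_2\rangle=\langle\phi_1,1\rangle\langle1,\phi_2\rangle+\int_\Sigma\langle\phi_1,\tau\rangle\langle\tau,\phi_2\rangle\,d\tau.
\]
Each $\tau\in\Sigma$ has a real spectral parameter $t_\tau$. We write $\alpha_\tau(n)$ and $\lambda_\tau(n)$ for its eigenvalues under $\mathcal A_n$ and $T_n$. They are real, and
\[
|\alpha_\tau(n)|\leqslant1,\qquad|\lambda_\tau(n)|\leqslant\frac{\sigma(n)}{\sqrt n},\qquad\alpha_\tau(P)=\frac{\sqrt P\,\lambda_\tau(P)}{P+1}.
\]
We have the Hecke relation
\begin{equation}\label{eq:Hecke}
\lambda_\tau(n_1)\lambda_\tau(n_2)=\sum_{d\mid(n_1,n_2)}\lambda_\tau(n_1n_2/d^2)
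\end{equation}
and the bound of Kim and Sarnak \cite{KS}
\begin{equation}\label{eq:KS}
|\lambda_\tau(P)|\leqslant P^\theta+P^{-\theta}.
\end{equation}
We also have
\begin{equation}\label{eq:RS}
\sum_{Q<P\leqslant2Q}\frac{\lambda_\tau(P)^2}{P}\ll_\eps(1+|t_\tau|)^\eps.
\end{equation}
This follows from \cite[Lemma 1]{Iw92} for cusp forms, and is trivial for Eisenstein series.

Let $f$ be a Hecke cusp form of weight $k$ and full level, scaled so that $F(z)=y^{k/2}f(z)$ has norm one. For $\tau\in\Sigma$ put $\mu_f(\tau):=\langle|F|^2,\tau\rangle$.

\begin{lem}\label{lem:low}
For $T\geqslant1$ we have $\int_{|t_\tau|\leqslant T}|\mu_f(\tau)|^2\,d\tau\ll_\eps T^2k^\eps$.
\end{lem}

\begin{proof}
For $z$ in the standard fundamental domain $\mathcal F$, \cite[Proposition 7.2]{Iw02} gives
\[
\int_{|t_\tau|\leqslant T}|\tau(z)|^2\,d\tau\ll T^2+Ty\ll T^2E(z,1+\eps).
\]
By the Cauchy--Schwarz inequality, $|\mu_f(\tau)|^2\leqslant\langle|F|^2,|\tau|^2\rangle$. It therefore suffices to bound $\langle|F|^2,E(\cdot,1+\eps)\rangle$. Unfolding shows that this is
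\[
\ll\frac{\Gamma(k+\eps)}{\Gamma(k)L(1,\Sym^2f)}\sum_{n\geqslant1}\frac{\lambda_f(n)^2}{n^{1+\eps}}\ll_\eps k^{2\eps},
\]
by Deligne's bound and the lower bound for $L(1,\Sym^2f)$ in \cite{HL}.
\end{proof}

\subsection{Automorphic $L$-functions}\label{sec:L}
For $\tau\in\Sigma$ let $L(s,\tau)=\sum_n\lambda_\tau(n)n^{-s}$. This is entire if $\tau$ is cuspidal, and it equals $\zeta(s+it_\tau)\zeta(s-it_\tau)$ otherwise. The functional equation reads $L(\frac12+s,\tau)=\gamma_\tau(s)L(\frac12-s,\tau)$, where
\[
\gamma_\tau(s)=(-1)^{\nu}\pi^{2s}\prod_\pm\frac{\Gamma\big(\frac12(\frac12-s+\nu\pm it_\tau)\big)}{\Gamma\big(\frac12(\frac12+s+\nu\pm it_\tau)\big)}
\]
and $\nu\in\{0,1\}$ is the parity of $\tau$. The function $\gamma_\tau$ is holomorphic for $\operatorname{Re}s\leqslant0$ and has modulus one on the imaginary axis. For each positive integer $B$,
\begin{equation}\label{eq:gamma}
\gamma_\tau(-B+iv)\ll_B(1+|t_\tau|+|v|)^{2B}.
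\end{equation}
We shall use the Weyl bound
\begin{equation}\label{eq:Weyl}
L\left(\tfrac12+iv,\tau\right)\ll_\eps(1+|t_\tau|+|v|)^{\frac13+\eps}.
\end{equation}
This is due to Jutila and Motohashi \cite{JM} for cusp forms, and is classical for Eisenstein series.

\subsection{The triple product formula}
Let $f,f'$ be Hecke cusp forms of weight $k$ and full level, scaled as in \S\ref{sec:forms}. For $n\geqslant1$ define a bounded function on $Y_0(n)$ by
\[
\Psi_n^{f,f'}(z):=F(z)\overline{F'(nz)}.
\]
For $g\in H^\star(P)$ of norm one, the formula of Watson \cite{Wa} and Ichino \cite{Ich} states that
\begin{equation}\label{eq:WI}
\big|\langle\Psi_P^{f,f'},g\rangle\big|^2=\frac{\pi^4}{6}\cdot\frac{h_k(t_g)}{P+1}\cdot\frac{L(\frac12,f\otimes f'\otimes g)}{L(1,\Sym^2f)L(1,\Sym^2f')L(1,\Sym^2g)}.
\end{equation}
The $L$-functions here include their Euler factors at $P$. The constant arises as follows. For the hyperbolic measure, Watson's formula at level one is $\frac18$ times the quotient of completed $L$-functions. The quotient of gamma factors is $4\pi^3h_k(t_g)$, and the passage to probability measures contributes $\frac\pi3$. The normalized local integral at $P$ is $1/(P+1)$, by \cite{Wo}. Only Proposition \ref{prop:single} uses the exact value of the constant.

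\subsection{Integral transform}
Normalize the Haar measure $du$ on $G$ so that its image under $u\mapsto ui$ is $\frac1{4\pi}y^{-2}dx\,dy$. Put $\xi(u)=\tanh^2\big(\frac12\operatorname{dist}(ui,i)\big)$. The image of $du$ under $\xi$ is the measure $(1-\xi)^{-2}d\xi$ on $[0,1)$. For an integer $a\geqslant2$ define
\[
(K_a\phi)(x):=\int_G(1-\xi(u))^a\phi(xu)\,du.
\]
This is a bounded operator on each $L^2(Y_0(n))$. Its Selberg transform at $s=\frac12+it$ is
\[
\frac1{4\pi}\int_0^\infty\!\!\int_\BR\left(\frac{4y}{x^2+(y+1)^2}\right)^{a}y^{s-2}\,dx\,dy=\frac{\Gamma(a+s-1)\Gamma(a-s)}{\Gamma(a)^2}=h_a(t),
\]
by two beta integrals and the duplication formula. This is positive for $t\in\BR\cup i[-\frac12,\frac12]$, so $K_a$ is a positive operator. From
\begin{equation}\label{eq:hrec}
h_{c+1}(t)=\frac{(c-\frac12)^2+t^2}{c^2}\,h_c(t)
\end{equation}
we see that $h_{c+1}(t)\geqslant\frac{c-1}{c}h_c(t)$ on the same set. Hence
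\begin{equation}\label{eq:K2Ka}
0\leqslant K_2\leqslant(a-1)K_a.
\end{equation}

\subsection{Reciprocity formula}
The next identity is an instance of the period reciprocity of \cite{BR,MV}. For the operators $K_a$ the archimedean transform can be evaluated in closed form. The resulting weight is the reciprocal of an eigenvalue of the Berezin transform, as in the $\Gamma$-equivariant quantization studied by R\u{a}dulescu \cite{Ra}.

\begin{prop}\label{prop:rec}
Let $a\geqslant2$ be an integer and put $b=k+a$. For every $n\geqslant1$,
\[
\big\langle K_a\Psi_n^{f,f'},\Psi_n^{f,f'}\big\rangle=\frac1{b-1}+\int_\Sigma\alpha_\tau(n)\,\frac{\mu_f(\tau)\overline{\mu_{f'}(\tau)}}{(b-1)^2\,h_b(t_\tau)}\,d\tau,
\]
and the integral converges absolutely.
\end{prop}

\begin{proof}
Let $\varphi,\varphi'$ be the lifts of $f,f'$ to $\Gamma\backslash G$. They are bounded unit vectors of weight $k$, and $\Psi_n^{f,f'}(xi)=\varphi(x)\overline{\varphi'(a_nx)}$. For $u\in G$ put
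\[
\rho_u(x)=\varphi(xu)\overline{\varphi(x)},\qquad\rho'_u(x)=\varphi'(xu)\overline{\varphi'(x)}.
\]
Regrouping the four factors and using \eqref{eq:unfold}, we find
\begin{equation}\label{eq:regroup}
\big\langle K_a\Psi_n^{f,f'},\Psi_n^{f,f'}\big\rangle=\int_G(1-\xi(u))^a\,\langle\rho_u,\mathcal A_n\rho'_u\rangle\,du.
\end{equation}

Let $R$ be the raising operator. We normalize it so that $R^*R=\Delta+j(j+1)$ on functions of weight $2j$, where the Casimir operator $\Delta$ is the positive Laplacian in weight zero. Write $(k)_j=k(k+1)\cdots(k+j-1)$. The discrete series representation generated by $\varphi$ has the orthonormal basis
\[
\varphi_j=\frac{R^j\varphi}{\sqrt{j!\,(k)_j}},\qquad j\geqslant0.
\]
We have $\varphi(xu)=\sum_jc_j(u)\varphi_j(x)$ in $L^2$, with coefficients that depend only on $k$ and $u$. In the disc model this is the binomial expansion of $(1-|w|^2)^{k/2}(1-\bar wz)^{-k}$, so
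\[
|c_j(u)|^2=\frac{(k)_j}{j!}\,\xi(u)^j(1-\xi(u))^k.
\]
Since $f$ is holomorphic, $R\overline\varphi=0$. As $R$ is a derivation, it follows that $(R^j\varphi)\overline\varphi=R^j|\varphi|^2$. Therefore
\[
\rho_u=\sum_{j\geqslant0}\frac{c_j(u)}{\sqrt{j!\,(k)_j}}\,R^j|\varphi|^2
\]
in $L^2$, and similarly for $\rho'_u$. The $j$-th term has weight $2j$, so distinct terms are orthogonal. Moreover,
\[
\int_G(1-\xi(u))^a|c_j(u)|^2\,du=\frac{(k)_j}{j!}\int_0^1\xi^j(1-\xi)^{b-2}\,d\xi=\frac{(k)_j}{(b-1)\,(b)_j}.
\]
Hence \eqref{eq:regroup} equals
\[
\frac1{b-1}\sum_{j\geqslant0}\frac{\big\langle R^j|\varphi|^2,\mathcal A_nR^j|\varphi'|^2\big\rangle}{j!\,(b)_j}.
\]

All these functions decay rapidly, so we may integrate by parts. In weight zero we have $(R^*)^jR^j=\prod_{i<j}(\Delta+i(i+1))$. On an eigenfunction with eigenvalue $s(1-s)$ this operator acts by $(s)_j(1-s)_j$. We expand $|F|^2$ and $|F'|^2$ spectrally. The constant function occurs only for $j=0$, and contributes $1/(b-1)$. For $s=\frac12+it_\tau$, Gauss's summation formula gives
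\[
\sum_{j\geqslant0}\frac{(s)_j(1-s)_j}{j!\,(b)_j}=\frac{\Gamma(b)\Gamma(b-1)}{\Gamma(b-s)\Gamma(b+s-1)}=\frac1{(b-1)h_b(t_\tau)}.
\]
This is the stated identity.

It remains to justify the interchanges of sums and integrals. When $f=f'$ and $n=1$, all terms are non-negative and the left side is finite. The general case follows from this one by the Cauchy--Schwarz inequality, since $\mathcal A_n$ is a contraction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The dual measure}
For an integer $a\geqslant2$ and $b=k+a$, define a positive measure on $\Sigma$ by
\[
dm_a(\tau):=\frac{|\mu_{f_1}(\tau)+\mu_{f_2}(\tau)|^2}{4\,(b-1)^2\,h_b(t_\tau)}\,d\tau.
\]
We apply Proposition \ref{prop:rec} to the four pairs $(f_i,f_j)$ and add the results. This gives
\begin{equation}\label{eq:Mn}
M_a(n):=\frac14\sum_{i,j\in\{1,2\}}\big\langle K_a\Psi_n^{f_i,f_j},\Psi_n^{f_i,f_j}\big\rangle=\frac1{b-1}+\int_\Sigma\alpha_\tau(n)\,dm_a(\tau).
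\end{equation}
Each of the four inner products is non-negative.

\begin{lem}\label{lem:mass}
We have
\begin{align}
\int_\Sigma\left(1+\frac{t_\tau^2}{k^2}\right)^{a-2}dm_a(\tau)&\ll_{a,\eps}k^\eps,\label{eq:mass}\\
\int_\Sigma(1+|t_\tau|)^{-3}\,dm_a(\tau)&\ll_{a,\eps}k^{-1+\eps}.\label{eq:lowmass}
\end{align}
\end{lem}

\begin{proof}
Take $a=2$, $n=1$ and $f=f'=f_i$ in Proposition \ref{prop:rec}. By the spectral expansion and Lemma \ref{lem:low}, the left side is
\begin{equation}\label{eq:K2}
\big\langle K_2|F_i|^2,|F_i|^2\big\rangle=1+\int_\Sigma h_2(t_\tau)|\mu_{f_i}(\tau)|^2\,d\tau\ll k^\eps.
\end{equation}
It follows that
\begin{equation}\label{eq:diagmass}
\int_\Sigma\frac{|\mu_{f_i}(\tau)|^2}{(k+1)^2h_{k+2}(t_\tau)}\,d\tau\ll k^\eps,
\end{equation}
and hence $m_2(\Sigma)\ll k^\eps$. By \eqref{eq:hrec} we have $h_{k+a}(t)\gg_a(1+t^2/k^2)^{a-2}h_{k+2}(t)$ for real $t$. This proves \eqref{eq:mass}.

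In \eqref{eq:lowmass}, the range $|t_\tau|>\sqrt k$ contributes $O(k^{-3/2+\eps})$, by \eqref{eq:mass}. For real $t$ with $|t|\leqslant\sqrt k$,
\[
h_b(t)=\frac{\Gamma(b-\frac12)^2}{\Gamma(b)^2}\prod_{j\geqslant0}\left(1+\frac{t^2}{(b-\frac12+j)^2}\right)^{-1}\gg\frac1b.
\]
In this range $dm_a\ll k^{-1}(|\mu_{f_1}|^2+|\mu_{f_2}|^2)\,d\tau$, and Lemma \ref{lem:low} completes the proof.
\end{proof}

\subsection{A single level}
We prove Proposition \ref{prop:single}. Write $\Psi=\Psi_P^{f_1,f_2}$. We apply Proposition \ref{prop:rec} with $a=2$, and estimate the integral by \eqref{eq:KS}, \eqref{eq:diagmass} and the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:single}
(k+1)(P+1)\langle K_2\Psi,\Psi\rangle=P+1+O\big(k^{1+\eps}P^{\frac12+\theta}\big).
\end{equation}
By \eqref{eq:WI}, the newforms contribute exactly $\FM(P)$ to the left side.

Define isometries $V_1,V_2:L^2(Y_0(1))\to L^2(Y_0(P))$ by $V_1\phi(z)=\phi(z)$ and $V_2\phi(z)=\phi(Pz)$. As $P$ is prime, their images span the orthogonal complement of the newforms, including the continuous spectrum. We have $V_1^*V_2=\mathcal A_P$. By \eqref{eq:KS}, the norm of $\mathcal A_P$ on functions of mean zero is at most
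\[
\frac{\cosh(\theta\log P)}{\cosh(\frac12\log P)}\leqslant\frac{\cosh(\theta\log2)}{\cosh(\frac12\log2)}<1.
\]
Consequently, the projection of any $\phi\in L^2(Y_0(P))$ to the complement of the newforms has norm $O(\|V_1^*\phi\|+\|V_2^*\phi\|)$, with an absolute implied constant.

We apply this to $\phi=K_2^{1/2}\Psi$. The operator $K_2^{1/2}$ commutes with $V_1^*$, $V_2^*$ and the projection. Since $f_1$ and $f_2$ are Hecke eigenforms,
\[
V_1^*\Psi=\frac{\sqrt P\,\lambda_{f_2}(P)}{P+1}F_1\overline{F_2},\qquad V_2^*\Psi=\frac{\sqrt P\,\lambda_{f_1}(P)}{P+1}F_1\overline{F_2}.
\]
The kernel of $K_2$ is pointwise positive and $|F_1F_2|\leqslant|F_1|^2+|F_2|^2$. So \eqref{eq:K2} gives $\|K_2^{1/2}(F_1\overline{F_2})\|^2\ll k^\eps$. By Deligne's bound, the complement of the newforms therefore contributes $O(k^{1+\eps})$ to \eqref{eq:single}. This proves Proposition \ref{prop:single}.

\subsection{Application of positivity}
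For the rest of the paper, fix a small $\eta>0$ and an integer $a\geqslant2+1/\eta$, and write $m=m_a$. Implied constants may depend on $\eta$, except for those in exponents $O(\eta)$, which are absolute. For $n\geqslant1$ and $X\geqslant1$ put
\[
e(n):=\int_\Sigma\lambda_\tau(n)\,dm(\tau),\qquad S(X):=\sum_{X\leqslant n\leqslant2X}\frac{|e(n)|}{\sqrt n}.
\]
By \eqref{eq:Tn} and \eqref{eq:Mn},
\begin{equation}\label{eq:positive}
\sqrt n\,e(n)+\frac{\sigma(n)}{b-1}=\sum_{d^2\mid n}\psi(n/d^2)\,M_a(n/d^2)\geqslant0.
\end{equation}
Therefore
\[
\frac{|e(n)|}{\sqrt n}\leqslant\frac{e(n)}{\sqrt n}+\frac{2\sigma(n)}{(b-1)n}.
\]

Fix a smooth function $W\geqslant0$ that is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$. We multiply the last inequality by $W(n/X)$ and sum over $n$. Since $\sum_{n\leqslant3X}\sigma(n)/n\ll X$, we obtain
\begin{equation}\label{eq:smooth}
S(X)\ll\frac Xk+\int_\Sigma|D_\tau(X)|\,dm(\tau),\qquad D_\tau(X):=\sum_{n\geqslant1}\frac{\lambda_\tau(n)}{\sqrt n}W\Big(\frac nX\Big).
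\end{equation}

Put $Z=kX$ and $T=kZ^\eta$. By \eqref{eq:mass} and the choice of $a$, the set $|t_\tau|>T$ has $m$-measure $O(k^\eta Z^{-2})$. Trivially $D_\tau(X)\ll X$. So this set contributes $O(1)$ to \eqref{eq:smooth}.

Let $\widetilde W$ be the Mellin transform of $W$. It is entire and decays rapidly in vertical strips. By Mellin inversion and a contour shift,
\[
D_\tau(X)=\mathcal R_\tau(X)+I_\tau(X),\qquad I_\tau(X):=\frac1{2\pi i}\int_{(0)}L\left(\tfrac12+s,\tau\right)\widetilde W(s)X^s\,ds.
\]
Here $\mathcal R_\tau(X)=0$ for cuspidal $\tau$. For the Eisenstein series with parameter $t$,
\[
\mathcal R_\tau(X)=\sum_\pm\zeta(1\pm2it)\,\widetilde W\left(\tfrac12\pm it\right)X^{\frac12\pm it}\ll\frac{\sqrt X\log(2X)}{(1+|t|)^3},
\]
since the two poles at $t=0$ cancel. By \eqref{eq:lowmass}, these residues contribute $O(k^\eta X/k)$. We have shown that
\begin{equation}\label{eq:SI}
S(X)\ll k^\eta\frac Xk+1+\int_{|t_\tau|\leqslant T}|I_\tau(X)|\,dm(\tau).
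\end{equation}
Inserting \eqref{eq:Weyl} and $m(\Sigma)\ll k^\eta$, we get a first estimate, valid for all $X\geqslant1$:
\begin{equation}\label{eq:first}
S(X)\ll(kX)^{O(\eta)}\left(\frac Xk+k^{\frac13}\right).
\end{equation}

This yields a mean value theorem for the measure $m$ with arbitrary bounded coefficients.

\begin{lem}\label{lem:majorant}
Let $N\geqslant1$, and let $\beta_n$ be complex numbers with $|\beta_n|\leqslant1$. Then
\[
\int_\Sigma\bigg|\sum_{n\leqslant N}\frac{\beta_n\lambda_\tau(n)}{\sqrt n}\bigg|^2dm(\tau)\ll(kN)^{O(\eta)}\left(\frac{N^2}k+k^{\frac13}\right).
\]
\end{lem}

\begin{proof}
By \eqref{eq:Hecke}, the left side is at most
\[
\sum_{d\leqslant N}\frac1d\sum_{n_1,n_2\leqslant N/d}\frac{|e(n_1n_2)|}{\sqrt{n_1n_2}}\ll N^\eta\sum_{n\leqslant N^2}\frac{|e(n)|}{\sqrt n}.
\]
Split the last sum dyadically and apply \eqref{eq:first}.
\end{proof}

\subsection{Application of the functional equation}
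We return to \eqref{eq:SI} and put
\[
N=\frac{T^2Z^\eta}{X}=\frac{k^2Z^{3\eta}}X.
\]
Let $|t_\tau|\leqslant T$. We move the contour in $I_\tau(X)$ to $\operatorname{Re}s=-B$, with $B\geqslant3$ an integer, and apply the functional equation. No poles are crossed. On the new line we expand $L(\frac12-s,\tau)$ into its absolutely convergent Dirichlet series. By \eqref{eq:gamma}, the terms with $n>N$ contribute
\[
\ll_B\Big(\frac{T^2}X\Big)^B\sum_{n>N}\frac{\sigma(n)}{n^{1+B}}\leqslant Z^{-\eta B}\sum_{n>N}\frac{\sigma(n)}n\Big(\frac Nn\Big)^3\ll Z^{-\eta B}N^3.
\]
This is $O(1)$ if $B$ is large enough in terms of $\eta$. For the terms with $n\leqslant N$ we move the contour back to the imaginary axis, where $|\gamma_\tau|=1$. Thus
\[
|I_\tau(X)|\ll1+\int_\BR|\widetilde W(iv)|\,\bigg|\sum_{n\leqslant N}\frac{\lambda_\tau(n)}{n^{\frac12-iv}}\bigg|\,dv,
\]
where the sum is empty if $N<1$.

Neither the length $N$ nor the coefficients $n^{iv}$ depend on $\tau$. So for each $v$ we may apply the Cauchy--Schwarz inequality and Lemma \ref{lem:majorant}. This gives
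\[
\int_{|t_\tau|\leqslant T}|I_\tau(X)|\,dm(\tau)\ll Z^{O(\eta)}\left(\frac{k^{3/2}}X+k^{\frac16}\right).
\]
The geometric mean of $X/k$ and $k^{3/2}/X$ is $k^{1/4}$, so the term $k^{1/6}$ is absorbed when we insert this into \eqref{eq:SI}. Together with \eqref{eq:first}, we have proved that for all $X\geqslant1$,
\begin{equation}\label{eq:second}
S(X)\ll(kX)^{O(\eta)}\,\mathcal B(X),\qquad\mathcal B(X):=\frac Xk+\min\left\{k^{\frac13},\frac{k^{3/2}}X\right\}.
\end{equation}
Note that $\mathcal B(X)\geqslant1$ and $\mathcal B(2X)\leqslant2\mathcal B(X)$.

\subsection{Final estimates}
From now on, implied constants may also depend on $r$. For primes $P\in(Q,2Q]$ put
\[
x_P=\frac{\lambda_\tau(P)}{\sqrt P},\qquad A_\tau=\sum_Px_P,\qquad U_\tau=\Big(\sum_Px_P^2\Big)^{\frac12}.
\]
We claim that
\begin{equation}\label{eq:claim}
\bigg|\int_\Sigma A_\tau\,dm(\tau)\bigg|\ll(kQ)^{O(\eta)}\,\mathcal B(Q^r)^{\frac1r}.
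\end{equation}
For $r=1$ the left side is at most $S(Q)$, and the claim follows from \eqref{eq:second}.

Let $r$ be even. Let $E_\tau$ be the sum of $x_{P_1}\cdots x_{P_r}$ over ordered $r$-tuples of distinct primes in $(Q,2Q]$. By inclusion--exclusion, $E_\tau$ is a linear combination of the products
\[
\prod_{J\in\mathcal J}\sum_Px_P^{|J|},
\]
where $\mathcal J$ runs over the partitions of $\{1,\dots,r\}$ and the coefficients depend only on $\mathcal J$. The partition into singletons contributes $A_\tau^r$. Since $|\sum_Px_P^j|\leqslant U_\tau^j$ for $j\geqslant2$, Young's inequality gives
\[
|A_\tau^r-E_\tau|\leqslant C_r\sum_{j=2}^r|A_\tau|^{r-j}U_\tau^j\leqslant\tfrac12A_\tau^r+C'_rU_\tau^r.
\]
Here we used that $A_\tau$ is real and $r$ is even. Hence
\[
A_\tau^r\leqslant2E_\tau+2C_r'U_\tau^r.
\]

We integrate this against $m$. By \eqref{eq:RS} we have $U_\tau^r\ll(1+|t_\tau|)^\eta$, so \eqref{eq:mass} gives $\int U_\tau^r\,dm\ll k^{2\eta}$. By multiplicativity, $\int E_\tau\,dm$ equals $r!$ times the sum of $e(n)/\sqrt n$ over all $n$ that are products of $r$ distinct primes in $(Q,2Q]$. All such $n$ lie in $[Q^r,2^rQ^r]$. Therefore
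\[
\int_\Sigma A_\tau^r\,dm(\tau)\ll k^{2\eta}+\sum_{0\leqslant i<r}S(2^iQ^r)\ll(kQ^r)^{O(\eta)}\,\mathcal B(Q^r).
\]
Now \eqref{eq:claim} follows from H\"older's inequality and $m(\Sigma)\ll k^\eta$.

\subsection{Conclusion}
By \eqref{eq:WI}, \eqref{eq:K2Ka}, \eqref{eq:Mn} and \eqref{eq:positive}, for every prime $P$,
\begin{align*}
\FM(P)&\leqslant(k+1)(P+1)\big\langle K_2\Psi_P^{f_1,f_2},\Psi_P^{f_1,f_2}\big\rangle\\
&\ll k(P+1)M_a(P)=kP\left(\frac{P+1}{(b-1)P}+\frac{e(P)}{\sqrt P}\right).
\end{align*}
The last bracket is non-negative, so for $P\leqslant2Q$ we may replace the factor $kP$ by $2kQ$. Summing over $P$ and using \eqref{eq:claim}, we obtain
\[
\sum_{Q<P\leqslant2Q}\FM(P)\ll kQ\left(\frac Qk+(kQ)^{O(\eta)}\,\mathcal B(Q^r)^{\frac1r}\right).
\]
Finally, $Q/k\leqslant\mathcal B(Q^r)^{1/r}$. Taking $\eta$ small in terms of $\eps$ proves Theorem \ref{thm:main}.

\end{document}
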